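\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Small Boolean Degree 1 Functions on Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is an absolute constant $\eps>0$ with the following property. In a finite classical polar space of rank $d\geq 3$ over $\Ff_q$, every Boolean degree $1$ function on $k$-spaces, $2\le k<d$, of density at most $\eps q^{1-k}$ is a disjoint union of families given by points and hyperplanes. For lines of $O^+(6,q)$ the bound is best possible up to the value of $\eps$. In rank $3$ this classifies the regular sets of lines of density at most $\eps/q$ in the eigenspaces $V_{10}$ and $V_{11}$.
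\end{abstract}

\maketitle

\section{Introduction}

A family $Y$ of $k$-spaces of a finite classical polar space $\cP$ has \textit{degree $1$} if there is a real function $w$ on the points of $\cP$ such that $\chi_Y(K)=\sum_{P\in K}w(P)$ for all $k$-spaces $K$ of $\cP$. Then $\chi_Y$ is called a \textit{Boolean degree $1$ function}. In projective spaces such families are the Cameron--Liebler classes~\cite{CL}. There Metsch showed that the small line classes of $\PG(3,q)$ come from points and planes~\cite{Metsch2010,Metsch2014}, and Ihringer classified all classes once the dimension is large in terms of $q$~\cite{Ihringer}; see~\cite{FI2026} for higher degrees.

In a polar space, the following families have degree $1$:
\begin{enumerate}[(A)]
 \item all $k$-spaces through a point $P$;
 \item all $k$-spaces in a hyperplane $H$;
 \item all $k$-spaces in a degenerate hyperplane $P^\perp$ which do not contain $P$.
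\end{enumerate}
Here and throughout we replace $\Sp(2d,q)$, $q$ even, by the isomorphic polar space $O(2d+1,q)$. Call $Y$ \textit{trivial} if it is a disjoint union of such families. Filmus and Ihringer conjectured that points and hyperplanes account for all examples when the rank is large in terms of $q$ and $k$, and they treated $O^+(2d,2)$~\cite{FI2019}. Ihringer and Rodgers~\cite{IR} then found other examples for lines in rank $3$, using $m$-ovoids of generalized quadrangles. Their examples are regular sets. In rank $3$, the regular sets of lines of degree $1$ belong to one of two eigenspaces, $V_{10}$ and $V_{11}$, and in each case their size is an integer multiple $m$ of a fixed number. For general $q$, the classification results in~\cite{IR} and in the work of De Boeck, D'haeseleer and Rodgers~\cite{DBDR} concern $m=1$.

It is natural to ask how large a family has to be before anything beyond points and hyperplanes can occur. The \textit{density} of $Y$ is the proportion of the $k$-spaces of $\cP$ which lie in $Y$.

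\begin{Theorem}\label{thm:main}
 There is an absolute constant $\eps>0$ such that the following holds. Let $\cP$ be a finite classical polar space of rank $d\geq3$ over $\Ff_q$, and let $2\leq k\leq d-1$. Then every family of $k$-spaces of degree $1$ and density at most $\eps q^{1-k}$ is trivial.
\end{Theorem}

A hyperplane gives density about $q^{-k}$, so the theorem reaches about $\eps q$ times the size of a hyperplane. It needs no relation between $q$ and $d$. For lines of $O^+(6,q)$ there are nontrivial families of density less than $1/q$, see \S\ref{subsec:ovoids}, so there the order of magnitude is optimal. For regular sets in rank $3$ we obtain a classification for all $m\leq\eps q$ in $V_{11}$ and all $m\leq\eps q^{e+1}$ in $V_{10}$, see \S\ref{sec:regular}. We do not compute $\eps$, and we prove nothing about denser families.

The usual approach is to restrict $Y$ to generators and to use results on projective spaces. This gives nothing for $k=d-1$, as every set of hyperplanes of a projective space has degree $1$. Instead, we attach to $Y$ an arrangement of at most $2\eps q$ lines in almost every plane. Each arrangement is the zero set of a form. We glue these forms, in the spirit of Segre's lemma of tangents~\cite{Segre}, by the cone argument known from coboundary expansion~\cite{LMM}. A linearity test turns their derivatives into tangent spaces, and a count shows that the tangent spaces along a line lie in one hyperplane.

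\section{Preliminaries}

Let $\cP$ be a finite classical polar space of rank $d$ and parameter $e\in\{0,\frac12,1,\frac32,2\}$ in a vector space $V$ over $\Ff_q$, cf.~\cite{BvM}. Dimensions are vector space dimensions. Points, lines, planes and $k$-spaces are totally isotropic (or totally singular), while a hyperplane is an arbitrary subspace of codimension $1$. We call a vector \textit{singular} if it is zero or spans a point. We fix a spanning vector for each point and denote it by the same letter. Put
\[
 [j]=\frac{q^j-1}{q-1},\qquad \theta=[3],\qquad N_j=[j](q^{j+e-1}+1).
\]
There are $N_d$ points, $N_{d-1}$ lines on a point, and $N_{d-2}$ planes on a line. Random choices are uniform unless stated otherwise. We use Witt's theorem, and the transitivity properties of the isometry group which it implies, without further mention.

\begin{Lemma}\label{lem:hyp}
 \begin{enumerate}[(a)]
  \item A hyperplane contains at most a proportion $2/q$ of the points if $d\geq2$, and at most half of the points if $d=1$ and $q\geq3$.
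  \item If $d\geq2$ and $q\geq4$, then a subspace $E$ of codimension $2$ meets at most a proportion $1/2+4/q$ of the lines.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 A hyperplane section is a cone with $1+qN_{d-1}$ points, or it has rank and parameter $(d,e-1)$ or $(d-1,e+1)$. Comparing sizes gives (a).

 For (b), choose a random point $P$ and a random line on $P$. By (a), with probability at least $1-4/q$ the point $P$ lies in neither $E$ nor $E^\perp$. Then the lines on $P$ which meet $E$ lie in a hyperplane of $P^\perp/P$, and (a) applies again.
\end{proof}

\begin{Lemma}\label{lem:var}
 Put $\sigma_j=1/[j]+q^{-(d+e-2)}$, where $2\leq j\leq d$. If $U$ is a set of points of density $\rho$, then $|U\cap S|/[j]$ has mean $\rho$ and variance at most $\sigma_j\rho$ for a random $j$-space $S$. Dually, for a set of $j$-spaces of density $\beta$, its density among the $j$-spaces on a random point has mean $\beta$ and variance at most $\sigma_j\beta$.
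\end{Lemma}
\begin{proof}
 The collinearity graph has valency $qN_{d-1}$ and second largest eigenvalue $q^{d-1}-1$. Their ratio is at most $q^{-(d+e-2)}$. Hence the random walk from a point to a $j$-space and back to a point has second largest eigenvalue at most $\sigma_j$. The walk starting at $j$-spaces has the same nonzero eigenvalues.
\end{proof}

\begin{Lemma}\label{lem:sparse}
 Let $2\leq k\leq d-1$. Suppose that a set $X$ of points meets at most a proportion $\gamma$ of the $(k+1)$-spaces. Then for every point $P$, at most a proportion $5\gamma$ of the $k$-spaces on $P$ meet $X\setminus\{P\}$.
\end{Lemma}
\begin{proof}
 A proportion $q^{2d+e-2}/N_d\geq2/5$ of the points is outside $P^\perp$, so at least this proportion of the $(k+1)$-spaces is not contained in $P^\perp$. Let $T$ be a random one of these. Put $K=T\cap P^\perp$ and $S=\<P,K\>$. Then $K$ meets $X$ with probability at most $5\gamma/2$. Also, $S$ is a random $(k+1)$-space on $P$, and $K$ is a random hyperplane of $S$ not on $P$.

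 Fix $S$ and put $j=\min(q,|(X\cap S)\setminus\{P\}|)$. A point of $S$ other than $P$ lies in $K$ with probability $1/q$, and two such points do so with probability at most $1/q^2$. So $K$ meets $X$ with probability at least $j/q-\binom j2/q^2\geq j/(2q)$. A random hyperplane of $S$ on $P$ meets $X\setminus\{P\}$ with probability at most $j/q$. Now average over $S$.
\end{proof}

Let $Y$ be a family of $k$-spaces of degree $1$, where $2\leq k\leq d-1$. For a $(k+1)$-space $T$, let $n(T)$ be the number of elements of $Y$ in $T$, and let $t(P,T)$ be the number of these on the point $P\in T$. Put $c=\min_T n(T)$.

\begin{Lemma}\label{lem:u}
 There are integers $C(T)\geq0$ and $u(P)$ such that
 \begin{gather*}
  n(T)=c+[k]\,C(T),\qquad t(P,T)=u(P)+[k-1]\,C(T),\\
  \sum_{P\in K}u(P)=[k-1]\,c+q^{k-1}\chi_Y(K)\quad\text{for all $k$-spaces $K$.}
 \end{gather*}
\end{Lemma}
\begin{proof}
 Write $w(T)=\sum_{P\in T}w(P)$. Counting gives $n(T)=[k]\,w(T)$ and $t(P,T)=q^{k-1}w(P)+[k-1]\,w(T)$. As $[k]$ and $[k-1]$ are coprime, $w(T)-w(T')$ is an integer if $T$ and $T'$ share a point. By connectivity, it is always an integer. Put $C(T)=w(T)-c/[k]$ and $u(P)=q^{k-1}w(P)+c\,[k-1]/[k]$.
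\end{proof}

In particular, if $C(T)=0$, then the restriction of $u$ to $T$ is the sum of the characteristic functions of the $c$ elements of $Y$ in $T$.

\section{Examples}

\subsection{Points and Hyperplanes}

Let $\chi_H$ be the characteristic function of the set of points in a hyperplane $H$. For a $k$-space $K$ we have
\begin{equation}\label{eq:hyp}
 \sum_{P\in K}\chi_H(P)=
 \begin{cases}
  [k-1]+q^{k-1}&\text{if }K\subseteq H,\\
  [k-1]&\text{otherwise.}
 \end{cases}
\end{equation}
Hence the families (A)--(C), and all trivial families, have degree $1$.

\subsection{Ovoids}\label{subsec:ovoids}

This is a case of the $m$-ovoid construction in~\cite{IR}. Let $H$ meet $O^+(6,q)$ in $O(5,q)$, and let $\cO$ be an ovoid of this quadrangle. The family $Y$ of lines which meet $\cO$ and are not in $H$ has degree $1$. Each plane contains $q$ lines of $Y$, so the density is $q/\theta<1/q$.

Suppose that $Y$ is trivial. As no plane contains more than $q$ lines of $Y$, all parts of $Y$ come from nondegenerate hyperplanes. If $H'$ is one of them, then all points of $H\cap H'$ lie in $\cO$, so $\cO$ is an elliptic quadric. Other ovoids exist if $q$ is odd and not a prime~\cite{Kantor}, and if $q\geq8$ is an odd power of $2$~\cite{Tits}. So Theorem~\ref{thm:main} fails with $\eps=1$ for infinitely many $q$.

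\subsection{Baer Subgeometries}\label{subsec:baer}

Let $q$ be a square, and identify the points of $O^+(6,q)$ with the lines of $\PG(3,q)$. Let $u$ count the points of a fixed Baer subgeometry on such a line. On all but a proportion $O(q^{-3/2})$ of the planes of $O^+(6,q)$, the function $u$ is a sum of $\sqrt q+1$ distinct lines. Yet no hyperplane is close to being contained in its support. This does not contradict Theorem~\ref{thm:main}, as the sum of $u$ over a line takes three values. It explains the exceptional case in Proposition~\ref{prop:find}.

\section{Almost Linear Functions}

In this section $d\geq2$. A function $D$ from the singular vectors to $\Ff_q$ is \textit{homogeneous} if $D(\lambda x)=\lambda D(x)$ for all $\lambda\in\Ff_q$. A \textit{line pair} is an ordered basis $(x,y)$ of a line, and $D$ is \textit{additive} on it if $D(x+y)=D(x)+D(y)$. The first lemma is a bounded version of the known generation properties of polar spaces, cf.~\cite{CS}.

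\begin{Lemma}\label{lem:gen}
 There is an absolute constant $A$ such that the following holds. For singular vectors with $x_1+\dots+x_9=0$, there is a set of at most $A$ line pairs such that every homogeneous $D$ which is additive on them satisfies $D(x_1)+\dots+D(x_9)=0$.
\end{Lemma}
\begin{proof}
 Let $S$ be spanned by two opposite lines $L$ and $L'$. Take bases of $L$ and $L'$, and extend them by some of the $x_i$ to a basis of $W=S+\<x_1,\dots,x_9\>$. In one \textit{step} we may adjoin a point on a line which contains two points already obtained. We claim that every point of $W$ is obtained from the basis in a bounded number of steps. This suffices: let $\ell$ be the linear form on $W$ which agrees with $D$ on the basis. In each step, additivity on one line pair shows that $D=\ell$ at the new point.

 First we obtain all points on the $q+1$ lines which meet $L$ and $L'$. In the orthogonal case these are all points of $S$. Otherwise, any further point $P$ of $S$ is collinear with $q+1$ of them, one on each line. In the Hermitian case $P$ is on only $\sqrt q+1$ lines of $S$. In the symplectic case the $q+1$ points form a conic, which has no nucleus as $q$ is odd. In both cases some line on $P$ contains two of them, and we obtain $P$.

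 Now suppose that the claim holds for $W_1\supseteq S$, and let $W_2=\<W_1,B\>$ for the next basis point $B$. Every line of $W_2$ meets $W_1$. So it is enough to join $B$ to any other point $P\in W_2\setminus W_1$ by a path of length at most $3$ outside $W_1$. We may assume that $B$ and $P$ are not collinear. As $W_2\supseteq S$, there are two noncollinear points $B',P'$ in $W_2\cap\<B,P\>^\perp$. Collinearity is a bijection between the lines $BB'$ and $PP'$, and each of them has exactly one point in $W_1$. As $q+1\geq3$, we find the path.
\end{proof}

We use the theorem of Blum, Luby and Rubinfeld~\cite{BLR}: if a map $h$ between finite abelian groups violates $h(z+z')=h(z)+h(z')$ for at most a proportion $\gamma<1/6$ of the pairs, then it differs from a homomorphism on at most a proportion $2\gamma$ of the elements. Related extension theorems for varieties of high rank are due to Kazhdan and Ziegler~\cite{KZ}; we need all ranks $d\geq2$.

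\begin{Lemma}\label{lem:lin}
 There is an absolute constant $A'$ such that the following holds. If $D$ is homogeneous and additive on all but a proportion $\gamma$ of the line pairs, then $D$ agrees with a linear form on all but a proportion $A'\gamma$ of the points.
\end{Lemma}
\begin{proof}
 We may assume that $A\gamma<1/100$. The isometry group is transitive on line pairs. So, by Lemma~\ref{lem:gen}, a random relation among at most nine singular vectors is violated by $D$ with probability at most $A\gamma$, provided that its distribution is invariant under isometries.

 Every $z\in V$ is a sum of three singular vectors. Indeed, if $z\notin V^\perp$, then there is a singular $x\notin z^\perp$, and $z-\lambda x$ is singular for some $\lambda$. If $z\in V^\perp$, first subtract any nonzero singular vector. For each $z$ choose a random decomposition $z=x_1+x_2+x_3$ and put $h(z)=\sum D(x_i)$. Let $\lambda$ generate $\Ff_q^*$. For random $z,z'\in V$ and a random nonzero singular $x$, each of
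 \[
  h(z+z')=h(z)+h(z'),\qquad h(\lambda z)=\lambda h(z),\qquad h(z+x)=h(z)+D(x)
 \]
 fails with probability at most $A\gamma$. Fix the decompositions such that each fails with probability at most $3A\gamma$. Then $h$ differs from an additive map $\ell$ on at most a proportion $6A\gamma$ of $V$. The additive map $z\mapsto\ell(\lambda z)-\lambda\ell(z)$ vanishes on more than half of $V$, so $\ell$ is $\Ff_q$-linear. Finally, $\ell(x)=\ell(z+x)-\ell(z)=D(x)$ with probability at least $1-15A\gamma$.
\end{proof}

\section{Line Arrangements}

From now on $d\geq3$. Let $1\leq r\leq q$. An \textit{$r$-arrangement} consists of an integer function $u$ on the points and a set $\cG$ of \textit{good} planes such that, on each good plane, $u$ is the sum of the characteristic functions of $r$ distinct lines. Lines which occur in this way are \textit{marked}. We have $u\geq1$ on a marked line, while $u$ has sum $r$ on each of the other $\theta-r$ lines of a good plane. Hence a marked line is one of the $r$ lines in every good plane through it.

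The arrangement is \textit{$\delta$-small} if $r\leq\delta q$ and at most a proportion $\delta$ of the planes is not good.

\begin{Proposition}\label{prop:find}
 For every $\eta>0$ there is a $\delta>0$, independent of $\cP$, such that every $\delta$-small $r$-arrangement satisfies one of the following.
 \begin{enumerate}[(a)]
  \item Some hyperplane contains at most $\eta N_d/q$ points with $u\leq0$.
  \item We have $\cP=O^+(6,q)$, or $\cP=U(6,q)$ and $r\geq2$. Moreover, there are three planes each of which contains at most $\eta\theta$ unmarked lines.
 \end{enumerate}
\end{Proposition}

The proof occupies \S\ref{subsec:glue}--\S\ref{subsec:deg}. There $o(1)$ denotes a quantity bounded by a function of $\delta$ alone which tends to $0$ with $\delta$. \textit{Almost all} and \textit{almost surely} refer to a proportion or probability $1-o(1)$. We pass to conditional versions of such statements by Markov's inequality. Note that $q\geq1/\delta$, and that $N_j=(1+o(1))q^{2j+e-2}$ for $j\geq2$.

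\subsection{Gluing Forms}\label{subsec:glue}

For a good plane $\pi$, let $F_\pi$ be a form of degree $r$ on $\pi$ which is a product of equations of its marked lines. If $L\subseteq\pi$ is unmarked, then the zeros of $F_\pi|_L$, with their multiplicities, are given by $u|_L$. So up to a scalar, $F_\pi|_L$ does not depend on $\pi$.

\begin{Lemma}\label{lem:glue}
 We can scale the $F_\pi$ and choose a form $F_L$ of degree $r$ on each line $L$, vanishing at all points of $L$ with $u\geq1$, such that $\pi$ is good and $F_\pi|_L=F_L$ for almost all flags $L\subseteq\pi$.
\end{Lemma}
\begin{proof}
 If $P$ and $Q$ lie in a good plane $\pi$ and $u(P)=u(Q)=0$, put $\rho(P,Q)=F_\pi(P)/F_\pi(Q)$. This does not depend on $\pi$. For other pairs put $\rho(P,Q)=1$. Consider a random triple $(P,Q,R)$ of pairwise collinear or equal points whose distribution is invariant under isometries. A random plane through the triple is uniformly distributed, and so is each of the three points within it. So, with probability at least $1-\delta-3r/q$, the plane is good and $u$ vanishes on the triple. Then
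 \begin{equation}\label{eq:tri}
  \rho(P,Q)\rho(Q,R)=\rho(P,R).
 \end{equation}

 Choose a random point $O$. For each $P\notin O^\perp$ choose a random point $M_P\in\<O,P\>^\perp$ and put $\varphi(P)=\rho(P,M_P)\rho(M_P,O)$. Put $\varphi=1$ on $O^\perp$. Let $P,Q$ be random distinct collinear points. Almost surely both are outside $O^\perp$. Put $Z=PQ\cap O^\perp$. As $\<O,P\>^\perp$ has rank at least $2$, we can choose a random point collinear with or equal to each of $O,M_P,P,Z$. Applying~\eqref{eq:tri} to the four triples which it forms with the sides of this quadrangle, we find $\varphi(P)=\rho(P,Z)\rho(Z,O)$ almost surely. The same holds for $Q$. By~\eqref{eq:tri} for $(P,Z,Q)$,
 \begin{equation}\label{eq:phi}
  \rho(P,Q)=\varphi(P)/\varphi(Q)
 \end{equation}
 almost surely. Fix $\varphi$ such that~\eqref{eq:phi} holds for almost all collinear pairs.

 Choose a random point $P_\pi$ in each good plane $\pi$. If $u(P_\pi)=0$, scale $F_\pi$ such that $F_\pi(P_\pi)=\varphi(P_\pi)$. Choose a random point $P_L$ on each line $L$. If $L$ lies in a good plane $\pi$ and $u(P_L)=0$, let $F_L$ be the multiple of $F_\pi|_L$ with $F_L(P_L)=\varphi(P_L)$. Otherwise put $F_L=0$. For a random flag $L\subseteq\pi$, the points $P_L$ and $P_\pi$ are independent and uniform in $\pi$. So~\eqref{eq:phi} gives $F_\pi|_L=F_L$ almost surely, and some outcome of our choices is as required.
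\end{proof}

\subsection{Tangent Spaces}\label{subsec:tangent}

We use the following \textit{experiment}: choose a random good plane $\pi$, a random marked line $L$ of $\pi$, and two independent random points $P,Q$ of $L$. It is symmetric in $P$ and $Q$.

Call $P$ \textit{simple} if $u(P)=1$. This holds with probability at least $1-r/q$. Given a simple point $P$, the plane $\pi$ is uniform among the $g(P)$ good planes on $P$, and it determines $L$. Let $\Pi=N_{d-1}N_{d-2}/(q+1)$ be the number of planes on a point. A given simple point $P$ occurs with probability
\begin{equation}\label{eq:nu}
 \nu(P)=\frac{g(P)}{|\cG|\,r(q+1)}=(1+o(1))\,\frac{g(P)}{\Pi}\cdot\frac{q}{rN_d}.
\end{equation}

For a form $F$ with $F(P)=0$, let $\partial_PF(x)$ be the coefficient of $\lambda$ in $F(P+\lambda x)$. This is a linear form in $x$ which vanishes at $P$. If $P$ is simple and $\pi$ is good, then the kernel of $\partial_PF_\pi$ is the marked line of $\pi$ on $P$.

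\begin{Lemma}\label{lem:tangent}
 Almost surely, $P$ is simple and there is a linear form $\ell_P$ on $P^\perp$ such that almost all planes $\pi'$ on $P$ are good and satisfy $\ell_P|_{\pi'}=\partial_PF_{\pi'}$.
\end{Lemma}
\begin{proof}
 The function $b=1-g/\Pi$ has mean $\beta\leq\delta$ over all points. By Lemma~\ref{lem:var}, its variance is at most $2\delta/q$. By~\eqref{eq:nu} and Cauchy--Schwarz,
 \[
  \sum_{P\text{ simple}}\nu(P)b(P)\leq\beta+\Big(\frac{2q}{rN_d}\Big)^{1/2}\Big(\frac{2\delta N_d}{q}\Big)^{1/2}=o(1).
 \]
 So almost surely almost all planes on $P$ are good.

 Let $M$ be a random line of $\pi$ on $P$. Almost surely $P$ is simple and $M$ is unmarked. An unmarked line of $\pi$ has at most $r$ simple points, so a given flag $M\subseteq\pi$ arises in this way with probability at most $1/(|\cG|(q+1)^2)$. By Lemma~\ref{lem:glue}, $F_\pi|_M=F_M$ almost surely.

 Hence, almost surely, $P$ is a simple point such that $\pi'$ is good and $F_{\pi'}|_M=F_M$ for almost all flags $P\in M\subseteq\pi'$. On the singular vectors of $P^\perp/P$ define $D(0)=0$ and $D(x+P)=\partial_PF_{\<P,x\>}(x)$. Then $D$ is homogeneous, and it is additive on almost all line pairs because each $\partial_PF_{\pi'}$ is linear. Let $\ell_P$ be the linear form given by Lemma~\ref{lem:lin}. For almost all $\pi'$, it agrees with $\partial_PF_{\pi'}$ on two points of $\pi'/P$, and so on all of $\pi'$.
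\end{proof}

Fix a bound $o(1)$ on the proportion of exceptional planes for which the lemma holds, and call the points which satisfy its conclusion \textit{smooth}. For a smooth point $P$, fix $\ell_P$ and let $T_P$ be its kernel. Then $T_P$ has codimension $2$ in $V$. By~\eqref{eq:nu}, there are at most $(1+o(1))rN_d/q$ smooth points.

\begin{Lemma}\label{lem:cover}
 If $P$ is smooth, then $T_P$ contains only $o(N_{d-1}/q)$ unmarked lines on $P$. In particular, it contains only $o(N_{d-1})$ points with $u\leq0$.
\end{Lemma}
\begin{proof}
 Let $M$ be such a line. For at most one $M$ we have $M^\perp=T_P$. Otherwise, by Lemma~\ref{lem:hyp}(a), at least $N_{d-2}/2$ planes meet $T_P$ precisely in $M$. All of these are among the $o(\Pi)$ exceptional planes on $P$.
\end{proof}

Call two distinct smooth points $P,Q$ of a line $L$ \textit{compatible} if
\[
 L\subseteq T_P\cap L^\perp=T_Q\cap L^\perp\neq L^\perp.
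\]
Then $T_P\cap T_Q$ has codimension $3$, so $H_{PQ}=T_P+T_Q$ is a hyperplane. As $T_Q\not\subseteq P^\perp$, we have $H_{PQ}\cap P^\perp=T_P$.

\begin{Lemma}\label{lem:comp}
 In the experiment, $P$ and $Q$ are almost surely compatible.
\end{Lemma}
\begin{proof}
 Put $F_{\pi'}=0$ if $\pi'$ is not good. For smooth $P$, call a plane $\pi'$ on $P$ \textit{correct at $P$} if $\ell_P|_{\pi'}=\partial_PF_{\pi'}$. Almost surely $P$ and $Q$ are distinct and smooth, and $\pi$ is correct at both.

 Let $\pi'$ be a random plane on $L$, and condition on a smooth point $P$. If $\pi$ is correct, then $L$ is a marked line in $T_P$. An incorrect plane contains at most one such line on $P$: either it is good, or it is not contained in $T_P$. A given line is chosen as $L$ with probability at most $N_{d-2}/g(P)$. So the probability that $\pi$ is correct and $\pi'$ is a given incorrect plane is at most $1/g(P)$. Hence $\pi'$ is almost surely correct at $P$, and likewise at $Q$.

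 So almost surely more than half of the planes on $L$ are correct at both points. By Lemma~\ref{lem:hyp}(a), these planes span $L^\perp$. On a good plane $\pi'\supseteq L$ write $F_{\pi'}=hG$, where $h$ is an equation of $L$. Then $\partial_PF_{\pi'}=G(P)h$ and $\partial_QF_{\pi'}=G(Q)h$. The zeros of $G|_L$ are given by $u|_L-1$, so $\kappa=G(P)/G(Q)\neq0$ does not depend on $\pi'$. Thus $\ell_P=\kappa\ell_Q$ on all planes which are correct at both points, and hence on $L^\perp$. Finally, $T_P\cap\pi=L$.
\end{proof}

\subsection{Finding a Hyperplane}\label{subsec:find}

For $\cP\in\{O^+(6,q),U(6,q)\}$, call a smooth point $P$ \textit{degenerate} if $T_P$ contains a plane on $P$. In $O^+(4,q)$ and $U(4,q)$, a hyperplane which contains a line is degenerate. So then $T_P=\Lambda_P^\perp$ for a line $\Lambda_P$ on $P$. If $P$ is degenerate and compatible with $Q$, then $\<\Lambda_P,Q\>$ is the unique plane on $PQ$ in $T_P$. It also lies in $T_Q$, so $Q$ is degenerate too.

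We say that we are in the \textit{degenerate case} if $\cP=O^+(6,q)$, or $\cP=U(6,q)$ and $r\geq2$, and in addition $Q$ is degenerate with probability at least $1/2$. In this subsection we assume that we are not in the degenerate case, and we prove (a). For $O^+(6,q)$, and for $U(6,q)$ with $r\geq2$, we condition on $Q$ not being degenerate. This at most doubles all probabilities.

Given $Q$, choose a second, independent outcome $(\pi',L',R)$ of the experiment with the same $Q$. Call $(P,Q,R)$ \textit{bent} if $Q$ is compatible with $P$ and with $R$, the points $P$ and $R$ are not collinear, and $H_{PQ}\neq H_{QR}$.

\begin{Lemma}\label{lem:bent}
 Almost surely $(P,Q,R)$ is not bent.
\end{Lemma}
\begin{proof}
 Fix noncollinear smooth points $P$ and $R$. If $(P,Q,R)$ is bent, then $T_Q=H_{PQ}\cap H_{QR}\supseteq T_P\cap T_R$. Hence $Q^\perp$ contains
 \[
  E=(T_P\cap T_R)\oplus\<P,R\>,
 \]
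 which has codimension at most $2$. So there are at most $B=q+1$ choices for $Q$. In the two cases in which we have conditioned, $P$ is not degenerate. Then the possible points $Q$, which lie in $T_P\cap R^\perp$, are pairwise noncollinear. As $\dim E^\perp\leq2$, we may take $B=q^e+1$ in these cases.

 Given a smooth point $Q$, a given point $P\neq Q$ is chosen with probability at most
 \[
  \frac{N_{d-2}}{g(Q)(q+1)}=\frac{1+o(1)}{N_{d-1}}.
 \]
 By~\eqref{eq:nu} and the bound on the number of smooth points, the probability of a bent triple is at most
 \[
  (2+o(1))\Big(\frac{rN_d}{q}\Big)^2\cdot B\cdot\frac{q}{rN_dN_{d-1}^2}
  =(2+o(1))\,\frac rq\cdot\frac{B}{q^{2d+e-6}}.
 \]
 For $U(6,q)$ with $r=1$ this is $O(q^{-1/2})$. In all other cases $B\leq2q^{2d+e-6}$, and $r/q\leq\delta$.
\end{proof}

Almost surely $L'=\pi'\cap T_Q$, and $T_Q\cap L^\perp$ has codimension $2$ in $Q^\perp$. For smooth $Q$, almost all planes on $Q$ are good. So Lemma~\ref{lem:hyp}(b), applied in $Q^\perp/Q$, shows that $L'\not\subseteq L^\perp$ with probability at least $1/2-o(1)$. If this happens and $R\neq Q$, then $R$ is collinear with no point of $L\setminus\{Q\}$. By Lemmas~\ref{lem:comp} and~\ref{lem:bent}, we can therefore fix $Q$, $L$ and $R$ such that almost all $P\in L$ are compatible with $Q$ and satisfy $H_{PQ}=H_{QR}=:H$.

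Every point of $H$ lies in $H\cap P^\perp$ for some $P\in L$. For almost all $P\in L$ we have $H\cap P^\perp=T_P$, which contains $o(N_{d-1})$ points with $u\leq0$ by Lemma~\ref{lem:cover}. As $L\subseteq H$ and $L^\perp\not\subseteq H$, Lemma~\ref{lem:hyp}(a) shows that $H\cap P^\perp$ has at most $1+2N_{d-1}$ points for each of the other $P\in L$. So $H$ contains $o(qN_{d-1})=o(N_d/q)$ points with $u\leq0$. This is (a).

\subsection{The Degenerate Case}\label{subsec:deg}

Let $P$ be degenerate. Apart from $\Lambda_P$, each line of $T_P$ on $P$ lies in one plane inside $T_P$ and in $q^e$ planes outside $T_P$. So, given $P$, the line $L$ is uniform among these lines up to an error $o(1)$ in total variation. Up to such an error, $\alpha=\<\Lambda_P,L\>$ is then uniform among the planes on $\Lambda_P$, and $Q$ is uniform in $\alpha$. By Lemma~\ref{lem:cover}, almost surely almost all lines of $\alpha$ on $P$ are marked.

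Condition on $P$ being degenerate, which has probability at least $1/2$. Almost surely $Q$ is compatible with $P$. Then $Q$ is degenerate and defines the same plane $\alpha$. By symmetry, almost surely almost all lines of $\alpha$ on $Q$ are marked. As $Q$ is nearly uniform in $\alpha$, almost surely almost all lines of $\alpha$ are marked. By~\eqref{eq:nu}, a given plane contains $P$ with probability $O(1/q)$. So there are at least three such planes $\alpha$. This is (b), and Proposition~\ref{prop:find} is proved.\qed

\subsection{Removing a Hyperplane}

Say that a hyperplane $H$ \textit{fits} a plane $\pi$ if $\pi$ is good and $H\cap\pi$ is a marked line. We will remove a number of hyperplanes which is linear in $q$, so each may only cost a proportion $O(1/q)$ of the planes.

\begin{Lemma}\label{lem:fit}
 Consider a $\delta$-small $r$-arrangement with $\delta\leq1/4$.
 \begin{enumerate}[(a)]
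  \item If $H$ contains at most $\eta N_d/q$ points with $u\leq0$, then $H$ fits all but a proportion $\delta+4\eta$ of the planes.
  \item If $H$ fits at least $19/20$ of all planes, then the good planes which $H$ does not fit make up at most a proportion $400/q$ of all planes.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 Let $U$ be the set of points of $H$ with $u\leq0$. A plane which $H$ fits misses $U$. Any other good plane meets $H$ in at least an unmarked line, so it contains at least $q+1-r\geq(q+1)/2$ points of $U$. In (a), a plane contains at most $2\eta q$ points of $U$ on average, and Markov's inequality gives the claim.

 For (b), first let $\cP\neq O^+(6,q)$. Then $\sigma_3\leq2q^{-3/2}$. Let $\rho$ be the density of $U$, and put $X=|U\cap\pi|/\theta$ for a random plane $\pi$. As $X=0$ with probability at least $1/2$, Lemma~\ref{lem:var} and Chebyshev's inequality give $\rho\leq2\sigma_3$. So $X^2$ has mean at most $\rho^2+\sigma_3\rho\leq24q^{-3}$, and $X\geq1/(4q)$ has probability at most $384/q$.

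 Now let $\cP=O^+(6,q)$. If $H$ is nondegenerate, then a random plane meets $H$ in a random line of $O(5,q)$. So $U$ has density at most $1/20$ in this quadrangle. By Lemma~\ref{lem:var} and Chebyshev's inequality, at most a proportion $1/q$ of its lines has half of its points in $U$.

 Finally let $H=Z^\perp$, and let $\alpha$ be a plane on $Z$. The other planes in the class of $\alpha$ make up more than a third of all planes, and a random one meets $\alpha$ in a random point. So $U$ has density at most $3/20$ in $\alpha$. For a random line of $\alpha$, the proportion of its points in $U$ has variance at most $3/(20q)$. Hence at most a proportion $4/q$ of the lines of $\alpha$ not on $Z$ has half of its points in $U$. A random plane not on $Z$ meets $H$ in a random line of $H$ not on $Z$, and only a proportion $1/(q^2+1)$ of the planes contains $Z$.
\end{proof}

\section{Small Families}

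We prove Theorem~\ref{thm:main}. Put $\eta=1/1000$ and let $\eps$ be sufficiently small. Let $Y$ be as in the theorem, and let $c$, $C$ and $u$ be as in Lemma~\ref{lem:u}. The mean of $n(T)$ is at most $[k+1]\eps q^{1-k}\leq2\eps q$. So $c\leq2\eps q$, and $C(T)=0$ for all but a proportion $2\eps$ of the $(k+1)$-spaces $T$. If $c\geq1$, then $q\geq1/(2\eps)$ is large.

Let $\cG_0$ be the set of planes which lie in some $T$ with $C(T)=0$ and meet the $c$ elements of $Y$ in $T$ in $c$ distinct lines. A random plane of $T$ lies in a given hyperplane of $T$ with probability at most $q^{-3}$. If two hyperplanes meet it in the same line, then it lies in a member of their pencil. So the proportion of planes outside $\cG_0$ is at most
\[
 2\eps+\Big(c+\binom c2(q+1)\Big)q^{-3}\leq3\eps.
\]

\begin{Proposition}\label{prop:all}
 For $0\leq j\leq c$ there are hyperplanes $H_1,\dots,H_j$ and a set $\cG_j\subseteq\cG_0$, containing all but a proportion $3\eps+400j/q$ of the planes, such that for each $\pi\in\cG_j$ the intersections $H_i\cap\pi$ are $j$ distinct lines among the $c$ lines of $\pi$.
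\end{Proposition}
\begin{proof}
 Suppose that this holds for some $j<c$. Then $u-\sum_{i\leq j}\chi_{H_i}$ and $\cG_j$ form an $803\eps$-small $(c-j)$-arrangement. The words \textit{good}, \textit{marked} and \textit{fits} refer to this arrangement, while $u$ remains the original function. Note that $u\geq1$ on every marked line, and that no marked line lies in any $H_i$. By Lemma~\ref{lem:fit}(b), it suffices to find a hyperplane which fits $19/20$ of all planes; then $\cG_{j+1}$ is the set of planes which it fits. In case (a) of Proposition~\ref{prop:find}, Lemma~\ref{lem:fit}(a) provides one.

 So assume case (b). Then $d=3$ and $k=2$, and all marked lines belong to $Y$. Let $\alpha$ be one of the three planes with at most $\eta\theta$ unmarked lines. Call a line of $\alpha$ \textit{missing} if it is not in $Y$.

 \medskip\noindent
 \textit{Case 1: some line of $\alpha$ is missing.} All lines on a point with $u\leq0$ are unmarked, and $z\leq q$ points of $\alpha$ meet at least $zq/2$ lines of $\alpha$. So at most $3\eta q$ points of $\alpha$ have $u\leq0$. Put $y=\max(-u,0)$ on $\alpha$, and write $y(M)$ for its sum over a line $M$. On a missing line $M$ the function $u$ has sum $c$, so
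 \[
  y(M)\geq q+1-3\eta q-c\geq(1-4\eta)q.
 \]
 Let $\mu(P)$ be the number of missing lines on $P$. If $y(P)>0$, then Lemma~\ref{lem:u} and $C(\alpha)\leq q$ give
 \begin{equation}\label{eq:mu}
  \mu(P)=y(P)+q+1-C(\alpha)\geq y(P).
 \end{equation}
 Among these points, let $Z$ have the largest value of $\mu$. Summing over the points $P$ and the missing lines $M$ of $\alpha$, we find
 \begin{align*}
  (1-4\eta)q\sum_Py(P)^2&\leq(1-4\eta)q\sum_My(M)\leq\sum_My(M)^2\\
  &\leq\sum_P\mu(P)y(P)^2+\Big(\sum_Py(P)\Big)^2\leq(\mu(Z)+3\eta q)\sum_Py(P)^2.
 \end{align*}
 So $\mu(Z)\geq(1-7\eta)q$. From $n(\alpha)\geq(1-\eta)\theta$ we get $C(\alpha)\geq(1-\eta)q-1$, and then~\eqref{eq:mu} gives $u(Z)\leq-(1-9\eta)q$. As $t(Z,\pi)\geq0$, every plane $\pi$ on $Z$ has $C(\pi)\geq(1-9\eta)q$. So each of these planes has at most $10\eta q^2$ lines outside $Y$.

 Put $H=Z^\perp$. It contains the marked lines of $\alpha$, so it differs from all $H_i$. A random plane not on $Z$ meets $H$ in a random line $M\subseteq H$ not on $Z$. We have $M\in Y$ with probability at least $1-10\eta$. By Lemma~\ref{lem:hyp}(a), the plane $\<Z,M\>$ lies in a given $H_i$ with probability at most $2/q$, so $M$ does with probability at most $3/q$. A line of $Y$ in a good plane which lies in no $H_i$ is marked. So $H$ fits all but a proportion $10\eta+O(\eps)$ of the planes.

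 \medskip\noindent
 \textit{Case 2: all lines of all three planes are in $Y$.} Then $\theta=c+(q+1)C(\alpha)$ shows that $c=1$, $C(\alpha)=q$, and $u=1$ on $\alpha$. Hence $j=0$ and $\cP=O^+(6,q)$. Two of the three planes are in the same class, so they meet in a point $Z$. A good plane of this class which is not on $Z$ meets them in two distinct points with $u=1$. Its only marked line joins these points, so it is the intersection with $Z^\perp$.

 Thus a point of $Z^\perp$ with $u\leq0$ lies on $q$ planes which are not good and do not contain $Z$. Each of these planes contains $q+1$ points of $Z^\perp$. So $Z^\perp$ contains $O(\eps q^3)=O(\eps N_3/q)$ points with $u\leq0$, and Lemma~\ref{lem:fit}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Take $j=c$ in Proposition~\ref{prop:all}. The hyperplanes $H_1,\dots,H_c$ are distinct. Put
 \[
  a=q^{1-k}\Big(u-\sum_{i=1}^c\chi_{H_i}\Big),
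 \]
 and let $X$ be the support of $a$. The planes in $\cG_c$ miss $X$. By Lemma~\ref{lem:u} and~\eqref{eq:hyp},
 \begin{equation}\label{eq:final}
  \chi_Y(K)=|\{i:K\subseteq H_i\}|+\sum_{P\in K}a(P).
 \end{equation}

 Suppose that $C(T)=0$ and that $T$ meets $X$. We claim that at most half of the planes of $T$ are in $\cG_c$. If $T$ lies in some $H_i$, then none of them is. Otherwise, one of the $c$ elements $K$ of $Y$ in $T$ differs from all $H_i\cap T$. The $H_i$ then cover at most a proportion $c/q$ of the points of $K$, while they cover $\pi\cap K$ for each plane $\pi\in\cG_c$ in $T$. For a random plane $\pi$ of $T$, a random point of $\pi\cap K$ is uniform in $K$. This proves the claim. Hence $X$ meets only a proportion $O(\eps)$ of the $(k+1)$-spaces.

 Let $P$ be any point. By Lemma~\ref{lem:sparse}, only a proportion $O(\eps)$ of the $k$-spaces on $P$ meets $X\setminus\{P\}$. By Lemma~\ref{lem:hyp}(a), at most a proportion $2c/q\leq4\eps$ of them lies in some $H_i\neq P^\perp$. Apply~\eqref{eq:final} to a $k$-space on $P$ with neither property. We find $a(P)\in\{-1,0\}$ if $P^\perp$ is one of the $H_i$, and $a(P)\in\{0,1\}$ otherwise. So~\eqref{eq:final} writes $\chi_Y$ as a sum of characteristic functions of families of type (A), and of exactly $c$ families of types (B) and (C). As $\chi_Y\leq1$, these families are disjoint.
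\end{proof}

\section{Regular Sets}\label{sec:regular}

First let $k=d-1$. The families of degree $1$ with exactly $m$ elements in each generator are the regular $(m,d-1)$-ovoids, which are used in~\cite{DBDR,IR} to construct Cameron--Liebler sets of generators. The case $m=1$ is characterized in~\cite{DBDR}.

\begin{Corollary}\label{cor:ovoid}
 A regular $(m,d-1)$-ovoid with $d\geq3$ and $m\leq\eps q$ is the disjoint union of the sets of generators of $m$ hyperplane sections of rank $d-1$.
\end{Corollary}
\begin{proof}
 The density is $m/[d]\leq\eps q^{2-d}$, so the family is trivial. Each other family of type (A), (B) or (C) has more than $q$ elements in some generator.
\end{proof}

Now let $d=3$ and $k=2$, and use the notation of~\cite{IR} for the eigenspaces. A family $Y$ of lines has degree $1$ precisely if $\chi_Y\in\<\bm j\>+V_{10}+V_{11}$.

\begin{Corollary}
 Let $Y$ be a nonempty family of lines of a rank $3$ polar space.
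 \begin{enumerate}[(a)]
  \item Suppose that $\chi_Y\in\<\bm j\>+V_{11}$ and $|Y|=m(q^{e+1}+1)(q^{e+2}+1)$ with $m\leq\eps q$. Then $Y$ is the disjoint union of the line sets of $m$ hyperplane sections which are generalized quadrangles.
  \item Suppose that $\chi_Y\in\<\bm j\>+V_{10}$ and $|Y|=m(q^{e+1}+1)(q^2+q+1)$ with $m\leq\eps q^{e+1}$. Then $m=q^e+1$, and $Y$ is the line set of a nondegenerate hyperplane section of rank $3$. In particular, $\cP$ is $O(7,q)$, $U(7,q)$ or $O^-(8,q)$.
 \end{enumerate}
\end{Corollary}
\begin{proof}
 Part (a) is Corollary~\ref{cor:ovoid} for $d=3$. In (b) the density is $m/(q^{e+2}+1)\leq\eps/q$. So $Y$ is trivial, with hyperplanes $H_1,\dots,H_c$, and each plane contains at least $c$ lines of $Y$.

 Call two lines adjacent if they lie in a common plane. The eigenvalue of this graph on $V_{10}$ is $q^{e+1}+q^2+q-1$, see~\cite{IR}. A line outside $Y$ has at least $(q^e+1)c$ neighbors in $Y$. So a line $L\in Y$ has at least
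 \[
  (q^e+1)c+q^{e+1}+q^2+q-1>(q^e+1)(c+q)
 \]
 neighbors in $Y$. A plane which lies in no $H_i$ contains at most $c+q+1$ lines of $Y$, as the vertices of the parts of type (A) are pairwise noncollinear. Hence every line of $Y$ lies in a plane of some $H_i$.

 At most one $H_i$ contains planes. Indeed, two such hyperplanes share a line which avoids their vertices, if they have any. If one of them is nondegenerate, find this line in one of its planes which avoids the vertex of the other. If they are $Z^\perp$ and $Z'^\perp$, find it in $\<Z,Z'\>^\perp$. Such a line would lie in two parts of $Y$.

 So $Y$ lies in one hyperplane $H_i$ which contains planes, and $Y$ is of type (B) or (C). For a point $Z$, let $Y_A$ and $Y_C$ be the families of types (A) and (C). By~\cite{IR}, the vector $(q^e+1)\chi_{Y_A}+\chi_{Y_C}$ lies in $\<\bm j\>+V_{10}$, while $\chi_{Y_A}$ does not. So neither $\chi_{Y_C}$ nor $\chi_{Y_A}+\chi_{Y_C}$ does, and $H_i$ is nondegenerate.
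\end{proof}

The example in \S\ref{subsec:ovoids} has exactly $q$ lines in each plane. We do not know a sparser nontrivial one.

\begin{Problem}
 Let $q$ be large. Is every family of lines of degree $1$ with on average fewer than $q$ lines per plane trivial?
\end{Problem}

\begin{Problem}
 Determine the order of magnitude of the smallest density of a nontrivial family in the polar spaces other than $O^+(6,q)$.
\end{Problem}

\end{document}
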